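\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\uc}{\vp_*}
\newcommand{\pcf}{\chi_{\mathrm{pcf}}}
\DeclareMathOperator{\mad}{mad}

\title{The optimal density bound for\\ proper conflict-free coloring of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is {\it conflict-free} if the neighborhood of every non-isolated vertex contains some color exactly once.
Cho, Choi, Kwon, and Park showed that, for $c\ge5$, the $1$-subdivision $K^*_{c+1}$ of $K_{c+1}$ is the only obstruction to such a coloring with $c$ colors among graphs of maximum average degree at most $\frac{4c}{c+2}$.

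We find the largest range in which this remains true.
For every $c\ge5$, a graph $G$ with $\mad(G)<\frac{4(c^2+c-1)}{c(c+3)}$ has a proper conflict-free $c$-coloring if and only if it contains no copy of $K^*_{c+1}$ whose subdivision vertices have degree $2$ in $G$. This bound is best possible for every $c\geq 5$.
For four colors and graphs with no induced $5$-cycle, we raise the known bound from $\frac{12}{5}$ to $\frac52$. Hence planar graphs of girth at least $10$ have a proper conflict-free $4$-coloring.
\end{abstract}

\section{Introduction and notation}

We consider only finite simple graphs.
A {\it proper conflict-free $c$-coloring}, or PCF $c$-coloring, is a proper $c$-coloring in which every non-isolated vertex has a {\it unique color}, that is, a color used exactly once on its neighborhood.
The least $c$ for which a graph $G$ has one is denoted $\pcf(G)$.
Asking only for a color used an odd number of times gives the weaker notion of an {\it odd coloring}.

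Fabrici et al.~\cite{FLRS} introduced PCF colorings and showed that eight colors suffice for planar graphs; Jim\'enez, Lintzmayer, and Sambinelli~\cite{JLS} recently lowered this to seven.
Caro, Petru\v{s}evski, and \v{S}krekovski~\cite{CPS} gave the first bounds in terms of the {\it maximum average degree} $\mad(G)$, the largest average degree of a non-empty subgraph of $G$.
List versions with degree-dependent list sizes are studied in~\cite{KSX,LYS,Xu}.

Let $K^*_{c+1}$ be the $1$-subdivision of $K_{c+1}$. It consists of $c+1$ {\it branch vertices} and $\binom{c+1}2$ {\it subdivision vertices}.
Our starting point is the following theorem of Cho, Choi, Kwon, and Park, whose first part strengthens the case $c\ge5$ of a conjecture of Cranston~\cite{Cr} on odd colorings.

\begin{theorem}[\cite{CCKP}]\label{thm:old}
Let $G$ be a graph.
\begin{enumerate}[(i)]
\item If $c\ge5$, $\mad(G)\le\frac{4c}{c+2}$, and $K^*_{c+1}\not\subseteq G$, then $\pcf(G)\le c$.
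\item If $\mad(G)<\frac{12}5$ and $G$ has no induced $5$-cycle, then $\pcf(G)\le4$.
\end{enumerate}
\end{theorem}

Call a copy of $K^*_{c+1}$ in $G$ {\it pure} if all its subdivision vertices have degree $2$ in $G$.
The branch vertices of a pure copy get distinct colors in every odd coloring of $G$.
Wang and Yang~\cite{WY} refined (i) by showing that, when $\mad(G)\le \frac{4c}{c+2}$, pure copies are the only obstructions.

The number $\frac{4c}{c+2}$ is the average degree of $K^*_{c+1}$, so it marks where the first obstruction appears.
It does not tell us how dense a graph may be once this obstruction is excluded.
We answer that question for all $c\ge5$. Let
\[
\tau_c=\frac{4(c^2+c-1)}{c(c+3)}=\frac{4c}{c+2}+\frac{4(c-2)}{c(c+2)(c+3)}.
\]

\begin{theorem}\label{thm:main}
Let $c\ge5$. A graph $G$ with $\mad(G)<\tau_c$ satisfies $\pcf(G)\le c$ if and only if it has no pure copy of $K^*_{c+1}$.
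Moreover, there is a graph with maximum average degree exactly $\tau_c$ that has no copy of $K^*_{c+1}$ and no odd $c$-coloring.
\end{theorem}

Thus the same characterization holds for odd colorings, with the same optimal bound.
For four colors we improve Theorem~\ref{thm:old}~(ii), although we do not reach a bound that we know to be optimal.

\begin{theorem}\label{thm:four}
Every graph $G$ with $\mad(G)<\frac52$ and no induced $5$-cycle satisfies $\pcf(G)\le4$.
\end{theorem}

This is new for odd colorings too, where the known bound is $\frac{22}9$~\cite{CCKPodd,WY}.
Planar graphs of girth at least $g$ have maximum average degree below $\frac{2g}{g-2}$, so we obtain the following.

\begin{corollary}\label{cor:planar}
Every planar graph of girth at least $10$ has a PCF $4$-coloring.
\end{corollary}

Anderson et al.~\cite{An} proved this for girth at least $11$, and obtained an odd $4$-coloring for girth at least $10$. Corollary~\ref{cor:planar} implies both results.

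Above $\frac{4c}{c+2}$, subdivided $c$-regular graphs lie strictly below the density bound, and Brooks' Theorem, which finishes the proof in~\cite{CCKP}, no longer suffices.
We use two bounds on critical graphs instead. A graph is {\it $(c+1)$-critical} if it is not $c$-colorable but all its proper subgraphs are. Put
\[
\beta=\frac{(c+1)(c-2)}{2c}\qquad\text{and}\qquad\sigma=\beta+1=\frac{(c+2)(c-1)}{2c}.
\]

\begin{theorem}\label{thm:crit}
Let $c\ge3$ and let $K$ be a $(c+1)$-critical graph on $n$ vertices.
\begin{enumerate}[(i)]
\item {\rm(Dirac~\cite{Di})} If $K\ne K_{c+1}$, then $2|E(K)|\ge cn+c-2$.
\item {\rm(Kostochka and Yancey~\cite{KY})} $|E(K)|\ge\sigma n-\beta$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:red} we transfer (ii) to conflict-free colorings.
The transfer uses a device from the potential method of~\cite{KY}: color a dense part and replace it by a clique.
In Section~\ref{sec:dis} we combine the resulting inequality with a degree condition by discharging, and prove Theorem~\ref{thm:main}.
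Section~\ref{sec:four} proves Theorem~\ref{thm:four}.

We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$ in $G$.
Vertices of degree $d$, at most $d$, and at least $d$ are called $d$-, $d^-$-, and $d^+$-vertices.
For $U\subseteq V(G)$, let $e(U)$ be the number of edges of $G[U]$.

\section{At least five colors: Reducible Configurations}\label{sec:red}

Fix $c\ge5$. Let $B=4c\beta=2(c+1)(c-2)$, and for a graph $F$ let
\[
\Phi(F)=2c(c+3)|E(F)|-4(c^2+c-1)|V(F)|.
\]
Then $\mad(G)<\tau_c$ means that $\Phi(F)<0$ for every non-empty $F\subseteq G$.
Adding a new vertex of degree $1$ changes $\Phi$ by $-B$, and adding one of degree $2$ changes it by $8c+4$.

\begin{lemma}\label{lem:star}
We have $\Phi(K^*_{c+1})=-B$. If $A$ is a non-empty subgraph of $K^*_{c+1}$ in which $s$ subdivision vertices have degree $1$, then $\Phi(A)\le-(s+1)B$.
\end{lemma}
\begin{proof}
Let $A$ have $j$ branch vertices. If $j=0$, then $s=0$ and $\Phi(A)\le-4(c^2+c-1)<-B$. Otherwise,
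$\Phi(A)+sB\le(8c+4)\binom j2-4(c^2+c-1)j$.
The right side is convex in $j$. It is less than $-B$ at $j=1$, and equals $\Phi(K^*_{c+1})=-B$ at $j=c+1$.
\end{proof}

Consider the graph obtained from $K_{c+1}$ by subdividing all edges but one.
Replacing a subdivided edge by an edge raises $\Phi$ by $2c(c+3)-(8c+4)=B$, so Lemma~\ref{lem:star} shows that this graph has maximum average degree exactly $\tau_c$.
It has too few vertices to contain $K^*_{c+1}$, and its $c+1$ branch vertices get distinct colors in every odd coloring.
This proves the last sentence of Theorem~\ref{thm:main}.

For the rest of this section and the next, suppose that $G$ has $\mad(G)<\tau_c$, no pure copy of $K^*_{c+1}$, and no PCF $c$-coloring. We derive a contradiction.

A $3$-vertex is {\it special} if it lies in a copy of $K^*_{c+1}$, necessarily as a subdivision vertex.
All copies through a special vertex $v$ use the same two edges at $v$.
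Otherwise $v$ has degree $1$ in the intersection of two copies $A$ and $A'$, and Lemma~\ref{lem:star} gives $\Phi(A\cup A')=-2B-\Phi(A\cap A')\ge0$.

A $3$-vertex has a unique color as soon as two of its neighbors have different colors.
We decide in advance which two these will be, by letting each $3$-vertex $v$ {\it omit} a neighbor $o(v)$.
Put $P(v)=N(v)\setminus\{o(v)\}$ for a $3$-vertex and $P(v)=N(v)$ for a $2$-vertex.

\begin{lemma}\label{lem:omit}
The choices can be made so that every special vertex omits one of its neighbors in a copy of $K^*_{c+1}$, and every $3$-vertex $v$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $v=o(u)$ for some $3$-vertex $u$;
\item $P(v)$ contains a $2^-$-vertex;
\item $o(v)$ is a special vertex or a $4^+$-vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Special vertices choose as prescribed, and then satisfy (iii).
Let $J$ be the subgraph induced by the other $3$-vertices.
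By K\H{o}nig's theorem, the bipartite double cover of $J$ has a proper $3$-edge-coloring.
One color class gives an injective partial map $g$ on $V(J)$, with $g(v)$ adjacent to $v$, that is defined at every vertex of degree $3$ in $J$.
The arcs $v\to g(v)$ partition $V(J)$ into directed cycles and paths.

On the cycles let $o=g$. On each path, match consecutive vertices starting from the first, and let matched vertices omit each other. All these vertices satisfy (i).
Any remaining vertex $v$ is the last of its path, so it has a neighbor outside $J$.
If $v$ has a $2^-$-neighbor, let it omit another neighbor, which gives (ii). Otherwise let it omit a neighbor outside $J$, which gives (iii).
\end{proof}

Let $U\subseteq V(G)$, and let $v$ be any vertex of $G$, in $U$ or not.
\begin{itemize}
\item If $|N(v)\cap U|\ge4$, then $v$ is {\it $U$-heavy} and $D_U(v)=N(v)\cap U$.
\item If $d(v)\in\{2,3\}$ and $P(v)\subseteq U$, then $v$ is {\it $U$-paired} and $D_U(v)=P(v)$.
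\end{itemize}
In both cases $v$ is {\it $U$-tied}.
A proper $c$-coloring of $G[U]$ is {\it good} if, for every $U$-tied vertex $v$, some color appears exactly once on $D_U(v)$.
A good coloring of $V(G)$ would be a PCF $c$-coloring, so there is an inclusion-minimal set $W$ with no good coloring.

From now on heavy, paired, tied, and $D(v)$ refer to $W$.
Let $Y$ and $Z$ be the sets of tied vertices inside and outside $W$, respectively. For $u\in W$ let
\[
r(u)=|N(u)\cap W|,\qquad k(u)=|N(u)\cap Y|,\qquad \ell(u)=|\{v\in Z:u\in D(v)\}|.
\]

\begin{lemma}\label{lem:degree}
Every $u\in W$ lies in $D(v)$ for at least $c-r(u)$ tied vertices $v$. In particular, $d(u)\ge3$ and $r(u)+k(u)+\ell(u)\ge c$.
\end{lemma}
\begin{proof}
Take a good coloring of $W\setminus\{u\}$. It satisfies the condition at every tied $v$ with $u\notin D(v)$.
If $u\in D(v)$, then $D(v)\setminus\{u\}$ either has a color appearing exactly once or has at most three elements.
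In both cases at most one color on $u$ violates the condition at $v$.
Properness forbids at most $r(u)$ further colors, and all $c$ colors must be forbidden.
\end{proof}

A paired vertex $u\in W$ is {\it weak} if $r(u)=2$.

\begin{lemma}\label{lem:weak}
If $u\in W$ is paired, then $d(u)=3$ and $c\le6$.
If $u$ is weak, then $c=5$, $o(u)\in Z$, $u\in D(o(u))$, and $o(u)$ is heavy or special.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lem:degree}.
If $u$ is weak, then $o(u)\notin W$, and the same lemma shows that $c=5$ and that all three neighbors $v$ of $u$ are tied with $u\in D(v)$.
This rules out Lemma~\ref{lem:omit}~(i), and $P(u)\subseteq W$ rules out (ii).
So (iii) holds, and a tied $4^+$-vertex is heavy.
\end{proof}

We now transfer the Kostochka--Yancey bound to $W$.
Let $\lambda=\max\{1,\beta/2\}$.
Give an edge of $G[W]$ weight $\lambda$ if it has a heavy end, and weight $1$ otherwise.
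For $U\subseteq W$ and a tied vertex $v$, define
\[
f_v(U)=\begin{cases}
|D(v)\cap U|-2+\beta&\text{if $v\in Z$ and $|D(v)\cap U|\ge4$},\\
\max\{|D(v)\cap U|-1,0\}&\text{otherwise.}
\end{cases}
\]
Since $\beta>1$, the first line exceeds the usual value $|D(v)\cap U|-1$ by the positive amount $\beta-1$.
Let $m(U)$ be the total weight of the edges of $G[U]$ plus $\sum_{v\in Y\cup Z}f_v(U)$.

\begin{lemma}\label{lem:transfer}
$m(W)\ge\sigma|W|-\beta$.
\end{lemma}
\begin{proof}
Call a non-empty set $U\subseteq W$ {\it dense} if $m(U)\ge\sigma|U|-\beta$.
Given a choice of $w(v)\in D(v)$, the {\it star of $v$} is the set of pairs joining $w(v)$ to the other vertices of $D(v)$.

First choose every $w(v)$ arbitrarily and add all stars to $G[W]$.
A proper $c$-coloring of the resulting graph would be good, so this graph has a $(c+1)$-critical subgraph $K_0$.
As $m(V(K_0))\ge|E(K_0)|$, Theorem~\ref{thm:crit}~(ii) shows that $V(K_0)$ is dense.

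Let $U$ be a maximal dense set, and suppose that $U\ne W$.
Take good colorings $\vp$ of $U$ and $\psi$ of $W\setminus U$.
For each tied $v$ with $D(v)\not\subseteq U$, make a new choice of $w(v)$.
\begin{enumerate}[(a)]
\item If $D(v)\cap U=\emptyset$, choose a vertex whose $\psi$-color appears once on $D(v)$.
\item If some $\vp$-color appears once on $D(v)\cap U$, choose the vertex with that color.
\item Otherwise, choose any vertex of $D(v)\setminus U$.
\end{enumerate}
In case (c), the vertex $v$ is heavy but not $U$-heavy, and $D(v)\cap U$ consists of two or three vertices of the same color.

Define a graph $H$ on $(W\setminus U)\cup C$, where $C=\{1,\dots,c\}$ is a clique.
Take all edges of $G[W]$ and of the new stars that have an end outside $U$, and replace each end in $U$ by its $\vp$-color.
A proper $c$-coloring of $H$, normalized to be the identity on $C$, would extend $\vp$ to a good coloring of $W$.
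So $H$ has a $(c+1)$-critical subgraph $K$, and $X=V(K)\setminus C$ is non-empty.

The star of $v$ contributes at most $\max\{|D(v)\cap X|-1,0\}$ edges to $K$ in case (a), and at most $|D(v)\cap X|$ in cases (b) and (c).
Hence
\begin{equation}\label{eq:gain}
m(U\cup X)-m(U)\ \ge\ |\{e\in E(K):e\text{ has an end in }X\}|.
\end{equation}

Suppose that $K$ contains $j\ge1$ vertices of $C$.
The function $\sigma j-\binom j2$ is concave, with values $\sigma$ at $j=1$ and $c-1$ at $j=c$, so it is at least $\beta$ for $1\le j\le c$.
The right side of \eqref{eq:gain} is therefore at least $\sigma(|X|+j)-\beta-\binom j2\ge\sigma|X|$.
Thus $U\cup X$ is dense, a contradiction.

So $V(K)=X$. Since $\psi$ is not a proper coloring of $K$, some edge of $K$ comes from the star of a vertex $v$ in case (c).
This $v$ has at least two neighbors in $U$ and at least two in $X$.
Its star contributes at most $|D(v)\cap X|-1$ edges to $K$, so \eqref{eq:gain} has a surplus of $1$. We find further surplus as follows.
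\begin{itemize}
\item If $v\in Z$, then $f_v$ gains an additional $\beta-1$.
\item If $v\in U\cup X$, then two edges at $v$ between $U$ and $X$ have not been counted. They have total weight $2\lambda\ge\beta$.
\item If $v\in W\setminus(U\cup X)$, then adding $v$ to $U\cup X$ raises $m$ by at least $4\lambda\ge2\beta=\sigma+\beta-1$.
\end{itemize}
Recall that $|E(K)|\ge\sigma|X|-\beta$.
Hence $U\cup X$ is dense in the first two cases, and $U\cup X\cup\{v\}$ is dense in the third. This contradicts the maximality of $U$.
\end{proof}

\section{At least five colors: Discharging Rules}\label{sec:dis}

Let $F$ be the subgraph of $G$ on $W\cup Z$ formed by $G[W]$ and the edges from each $v\in Z$ to $D(v)$.
Let $s$ be the number of special vertices in $Z$. We claim that
\begin{equation}\label{eq:F}
\Phi(F)+sB<0.
\end{equation}
Indeed, the edge $v\,o(v)$ is missing from $F$ for each special $v\in Z$.
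Add copies of $K^*_{c+1}$ to $F$, one at a time, each supplying a missing edge, until none is missing.
If a copy supplies $s'$ missing edges, then $s'$ of its subdivision vertices have degree $1$ in its intersection with the current graph.
By Lemma~\ref{lem:star}, adding it raises $\Phi$ by at least $s'B$. The final graph is a subgraph of $G$, so \eqref{eq:F} follows.

Put $\gamma=2c(\lambda-1)$ and $\alpha=(c+1)(c-4)-\gamma$. Explicitly,
\[
(\gamma,\alpha,B)=(0,6,36)\ \text{ if }c=5,\qquad
(\gamma,\alpha,B)=\left(\tfrac{c^2-5c-2}2,\tfrac{c^2-c-6}2,4\alpha+8\right)\ \text{ if }c\ge6.
\]
For $u\in W$, let $r'(u)$ be the number of edges of $G[W]$ at $u$ that have a heavy end, and put $f_u(W)=0$ if $u$ is not tied.
The initial charges are
\begin{align*}
\mu(u)&=c(c+1)(r(u)-2)-\gamma r'(u)-4cf_u(W)&&\text{for }u\in W,\\
\mu(v)&=2c(c+3)|D(v)|-4(c^2+c-1)-4cf_v(W)&&\text{for }v\in Z,
\end{align*}
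except that each special vertex in $Z$ starts with an additional $B$.
By \eqref{eq:F} and Lemma~\ref{lem:transfer}, the total charge is
\begin{equation}\label{eq:total}
\Phi(F)+sB-4c\bigl(m(W)-\sigma|W|\bigr)<B.
\end{equation}
We obtain the final charge $\mu^*$ by three rules.
\begin{enumerate}[(R1)]
\item Each $v\in Z$ gives $2(c+1)$ to each vertex of $D(v)$.
\item Each weak vertex $u$ takes $20$ from $o(u)$.
\item Each vertex of $W\setminus Y$ gives $\alpha$ to each of its neighbors in $Y$.
\end{enumerate}

\begin{claim}\label{cl:out}
Every $u\in W\setminus Y$ has $\mu^*(u)\ge\frac B2(r(u)-k(u))\ge0$.
Every $v\in Z$ has $\mu^*(v)\ge0$, and if $Y=\emptyset$ and $v$ is heavy or special, then $\mu^*(v)\ge B$.
\end{claim}
\begin{proof}
For $u\in W\setminus Y$ we have $r'\le k$ and $\ell\ge c-r-k$, where we suppress the argument $u$. Thus
\[
\mu^*(u)\ge c(c+1)(r-2)-\gamma k+2(c+1)(c-r-k)-\alpha k=(c+1)(c-2)(r-k).
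\]

After (R1), a paired vertex $v\in Z$ has charge $B$ if it is special and $0$ otherwise.
By Lemma~\ref{lem:weak}, it pays under (R2) only if it is special.
It then pays at most once, since $P(v)$ contains a branch vertex of a copy of $K^*_{c+1}$.

After (R1), a heavy vertex $v\in Z$ with $|D(v)|=j\ge4$ has charge
\[
2(c^2-1)j-6c^2+6c+8\ge2c^2+6c>B.
\]
Rule (R2) applies only if $c=5$ and $Y\neq\emptyset$, and then this charge is $48j-112\ge20j$.
\end{proof}

For $u\in Y$, let $\nu(u)$ be its charge after (R1) and (R2), and let $\delta(u)=\nu(u)+\alpha(r(u)-4)$.
Since $\mu^*(u)=\nu(u)+\alpha(r(u)-k(u))$, we have
\begin{equation}\label{eq:Y}
\sum_{u\in Y}\mu^*(u)=2\alpha\bigl(2|Y|-e(Y)\bigr)+\sum_{u\in Y}\delta(u).
\end{equation}

\begin{claim}\label{cl:in}
Every $u\in Y$ has $\delta(u)\ge0$.
If $c\ge6$, and $u$ is heavy or $r'(u)\le1$, then $\delta(u)\ge4$.
If $u$ is heavy, and $r(u)\ge5$ or $\ell(u)\ge1$, then $\delta(u)\ge12$.
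\end{claim}
\begin{proof}
If $u$ is heavy, then
\begin{equation}\label{eq:heavy}
\nu(u)=c(c+1)(r-2)-\gamma r-4c(r-1)+2(c+1)\ell.
\end{equation}
At $r=4$ and $\ell=0$, this equals $0$ if $c=5$ and $4$ if $c\ge6$.
Raising $r$ or $\ell$ by one raises $\delta(u)$ by at least $12$.

If $u$ is paired, then $c\le6$ by Lemma~\ref{lem:weak}.
When $r(u)=3$ we have $\delta(u)=c(c-3)-\gamma r'-\alpha$, which is $4$ if $c=5$ and $6-2r'$ if $c=6$.
When $u$ is weak we have $c=5$ and $\ell(u)=1$, so $\nu(u)=-20+12+20=12$ and $\delta(u)=0$.
\end{proof}

We finish the proof of Theorem~\ref{thm:main} according to whether $Y$ is empty.

\subsection{Some vertex of $W$ is tied}

By Claim~\ref{cl:out}, it suffices to show that the sum in \eqref{eq:Y} is at least $B$, since this contradicts \eqref{eq:total}.

Suppose that $Y=\{u\}$. Lemma~\ref{lem:degree} gives $r(u)+\ell(u)\ge5$. So $u$ is heavy, and $r(u)\ge5$ or $\ell(u)\ge1$.
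The sum is then at least $4\alpha+12\ge B$.

Suppose that $|Y|\ge2$ and $c=5$. Then $2|Y|-e(Y)\ge3$: this is trivial for $|Y|\le3$, and otherwise follows from $e(Y)<\frac{29}{20}|Y|$.
The sum is at least $6\alpha=B$.

Suppose that $|Y|\ge2$ and $c\ge6$.
Either $Y$ has two heavy vertices, or every paired vertex of $Y$ has $r'\le1$. In both cases $\sum_{u\in Y}\delta(u)\ge8$.
So the sum is at least $4\alpha+8=B$ unless $e(Y)\ge2|Y|-1$.
In that event $|Y|\ge5$ and $\tau_c>\frac{18}5$, which forces $c\ge10$. Then $\alpha\ge4c$, and all vertices of $Y$ are heavy.
Substituting $\ell\ge c-2r$ from Lemma~\ref{lem:degree} into \eqref{eq:heavy} gives
\[
\mu^*(u)\ge\nu(u)\ge(\alpha-4c)r+4c\ge4\alpha-12c\ge0\qquad\text{for every }u\in Y.
\]
The sum is at least $20\alpha-60c\ge4\alpha+4c>B$.

\subsection{No vertex of $W$ is tied}

By Claim~\ref{cl:out} and \eqref{eq:total}, the graph $G[W]$ has no edge, and $Z$ has no heavy or special vertex.
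So the good colorings of $W$ are exactly the proper $c$-colorings of the graph on $W$ with edges $P(v)$ for $v\in Z$.
This graph has a $(c+1)$-critical subgraph $K$, say on $n$ vertices.
Choosing one vertex of $Z$ for each edge of $K$ gives a copy $A\subseteq G$ of the $1$-subdivision of $K$.

If $K=K_{c+1}$, then the subdivision vertices of $A$ are not special, so they have degree $2$ in $G$ and $A$ is pure, a contradiction.
Otherwise, consider
\[
\Phi(A)=2\bigl[(2c+1)(2|E(K)|-cn)-(c-2)n\bigr].
\]
If $n\le2c+1$, this is non-negative by Theorem~\ref{thm:crit}~(i).
If $n\ge2c+1$, it is non-negative by Theorem~\ref{thm:crit}~(ii), which gives
$2|E(K)|-cn\ge\frac{(c-2)(n-c-1)}c\ge\frac{(c-2)n}{2c+1}$.
This contradicts $\mad(G)<\tau_c$ and proves Theorem~\ref{thm:main}.\qed

\section{Graphs with $\mad<\frac52$ and no induced $5$-cycle are PCF $4$-colorable}\label{sec:four}

Let $G$ be a counterexample to Theorem~\ref{thm:four} with as few vertices as possible, so that all its proper induced subgraphs have PCF $4$-colorings.
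When extending such a coloring $\vp$, we write $\uc(v)$ for a unique color of $v$, and preserve it by keeping it off the new neighbors of $v$.
The pair $(\vp(v),\uc(v))$ is the {\it state} of $v$.

The graph $G$ is connected. It has no $1$-vertex, since such a vertex needs to avoid only two colors.
It is not a cycle, since every cycle of length other than $5$ can be colored by concatenating the blocks $123$ and $1234$.
Hence the edges of $G$ split into {\it chains}, where a {\it $k$-chain} is a path or cycle $zv_1\cdots v_kv$ whose ends $z,v$ are $3^+$-vertices and whose $k\ge0$ interior vertices are $2$-vertices.

\subsection{Reducible configurations}

Suppose that the end $v$ has state $(a,b)$, the other two colors are $e$ and $f$, and $z$ receives color $i$.
Consider the proper colorings of the chain in which every interior vertex sees two colors and the neighbor of $v$ avoids $b$.
The {\it list} of the chain is the set of colors that these colorings use on the neighbor of $z$.
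A color $j\ne i$ is in the list of a $(k+1)$-chain exactly when the list of a $k$-chain for $j$ has a color other than $i$. This gives the following table; the case $i=f$ is symmetric to $i=e$.
\[
\begin{array}{c|ccc}
 &i=a&i=b&i=e\\\hline
k=0&\emptyset&\emptyset&\{a\}\\
k=1&\emptyset&\{e,f\}&\{f\}\\
k=2&\{b,e,f\}&\{e,f\}&\{b\}\\
k=3&\{b,e,f\}&\{a\}&\{a,b,f\}
\end{array}
\]
For $k\ge4$, every list has at least two colors.
Counting forbidden and flexible colors in this way follows~\cite{CCKP} and the forb-flex method of~\cite{An}.
The next lemma is a special case of a result in~\cite{LYS}.

\begin{lemma}\label{lem:lists}
Suppose that all lists at $z$ are non-empty. Then $z$ can be given a unique color if some list has size at least $2$ and at most three lists are singletons, or if some list has size $3$ and at most five lists are singletons.
\end{lemma}
\begin{proof}
Some color of the long list is the sole element of at most one list. That color can be used exactly once.
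\end{proof}

Let $n_k(v)$ be the number of $k$-chains at $v$. The {\it type} of $v$ is $(n_0(v),n_1(v),n_2(v),n_3(v))$.
A vertex of type $(0,3,0,0)$ is a {\it hub}.

\begin{lemma}\label{lem:basic}
The following hold in $G$.
\begin{enumerate}[(i)]
\item Every chain has distinct ends and at most three interior vertices.
\item No $3$-vertex is an end of a $2$-chain or a $3$-chain.
\item No $3^+$-vertex has all its chains ending at the same vertex.
\item The three chains at a hub end at three different vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Delete the interior of an offending chain and color the rest. Its list at the end $z$ has at least two colors, so we can avoid $\uc(z)$.

(ii) Delete the interior of the chain. The $3$-vertex now sees two different colors, so any color from the non-empty list will do.

(iii) Suppose that all chains at $x$ end at $z$.
If $z$ has another chain, delete $x$ and the interiors of its chains, and let $z$ have state $(a,b)$.
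If $x$ has a $0$-chain or has only $3$-chains, color $x$ with $e$ and make $a$ its unique color.
Otherwise color $x$ with $b$ and make $e$ its unique color.

So $G$ consists of the chains between $x$ and $z$. We color it directly, using that it has no induced $5$-cycle.
If there is a $0$-chain, then there is no $3$-chain; color $x,z$ with $1,2$ and the interiors with $3$ and $4$.
If there is a $1$-chain but no $0$-chain, then there is no $2$-chain; color $x,z$ with $1,2$, one $1$-chain with $4$, the other $1$-chains with $3$, and each $3$-chain with $2,3,1$.
Otherwise color $x$ and $z$ with $1$, one chain with $2,3$ or $2,4,3$, and the others with $3,2$ or $3,4,2$.

(iv) If two chains join a hub $x$ to $z$, delete the interior vertex of one of them.
Then $\vp(x)\ne\vp(z)$ and $x$ sees two different colors. Color the deleted vertex avoiding $\vp(x)$, $\vp(z)$, and $\uc(z)$.
\end{proof}

Let $p(z)=2n_0(z)+n_1(z)$. By the table, at most $p(z)$ colors of $z$ make some list empty. Call the other colors {\it available}.

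\begin{lemma}\label{lem:single}
No $4^+$-vertex $z$ satisfies any of the following, where $p=p(z)$.
\begin{enumerate}[(A)]
\item $p\le2$, $n_3(z)\ge1$, and $2d(z)-n_3(z)\le11$.
\item $p\le1$, $n_2(z)\ge1$, and $d(z)=4$.
\item $p\le3$, $d(z)=4$, and a chain joins $z$ to a hub.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete $z$ and the interiors of its chains, and color the rest. By Lemma~\ref{lem:basic}~(iii), every far end of these chains has a state.
In each case we find an available color to which Lemma~\ref{lem:lists} applies.

(A) Take two available colors. The list of a $3$-chain is a singleton for at most one of them, and has size $3$ otherwise.
If all $3$-chains have singleton lists for one color, then none does for the other, which leaves at most $d(z)-n_3(z)\le5$ singletons.
If not, both colors give a list of size $3$. Together they give at most $2d(z)-n_3(z)\le11$ singletons, so one gives at most five.

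(B) One of the three available colors gives a $2$-chain a list of size at least $2$.

(C) By Lemma~\ref{lem:basic}~(iv), the hub keeps two neighbors. They have different colors, so there is no restriction at the hub on its third neighbor.
Its chain to $z$ thus has a list of size $2$ for any available color.
\end{proof}

A vertex is {\it light} if it is a hub or has type $(1,1,0,2)$.
The {\it suppliers} of a hub are the far ends of its three chains. The supplier of a vertex of type $(1,1,0,2)$ is the far end of its $0$-chain.

\begin{lemma}\label{lem:pair}
Let $z$ be a supplier of a light vertex $x$, and let $p'$ be $p(z)$ computed without the chains ending at $x$.
Then $d(z)\ge4$, and (A) fails for $z$ with $p'$ in place of $p$.
If $x$ is not a hub, then (C) also fails with $p'$ in place of $p$, and $z$ does not have type $(1,0,3,0)$.
\end{lemma}
\begin{proof}
Suppose otherwise. Delete $x$ and the interiors of its chains. If $d(z)\ge4$, also delete $z$ and the interiors of its chains.
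Let $\vp$ be a PCF $4$-coloring of the rest.
A remaining $3^+$-vertex that has become isolated is {\it stranded}, and we leave it uncolored for now. There is none if $d(z)=3$.

We first show that every stranded vertex $u$ has a $1$-chain to $x$.
Otherwise, by Lemma~\ref{lem:basic}, $u$ is a $4^+$-vertex with one or two $3$-chains to $x$, and its other chains end at $z$. In particular $x$ and $u$ are not hubs.
Each of the excluded situations then gives $p(u)\le2$ and $2d(u)-n_3(u)\le2d(z)-n_3(z)\le11$, contrary to Lemma~\ref{lem:single}~(A).
Moreover, if $z$ has type $(1,0,3,0)$, then one of its $2$-chains ends at a vertex that is not stranded.
If not, all three end at the far end of the $1$-chain at $x$, and that vertex satisfies (A) or (B).

Now fix a color $i$ for $z$, taking $i=\vp(z)$ if $d(z)=3$.
We color $x$ and all its chains, except for $3$-chains to $z$, so that $x$ has a unique color. We ignore $\uc(z)$ in doing so.
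Once the color $j\ne i$ of $x$ is chosen, each stranded vertex $u$ receives as its state the two colors other than $i$ and $j$, and the interior vertex of its $1$-chain to $x$ receives $\uc(u)$.
All other chains from $u$ to $x$ or $z$ then have non-empty lists, of size $3$ for $3$-chains.
Below, colors that are not yet defined impose no restriction.
\begin{itemize}
\item Suppose that $x$ is a hub. Choose $j$ different from the colors of its three suppliers.
The interior vertex of the chain to $z$ has two possible colors, so Lemma~\ref{lem:lists} applies to $x$.
\item Suppose that $x$ has a $3$-chain $Q$ to a vertex $q\ne z$, and let $t$ be the far end of its $1$-chain.
Choose $j\notin\{i,\vp(t),\uc(q)\}$ and color the $1$-chain. The list of $Q$ has size $3$.
If the second $3$-chain does not end at $z$, apply Lemma~\ref{lem:lists} to $x$.
If it does, give the neighbor of $x$ on $Q$ a color that $x$ does not yet see, and let this be $\uc(x)$.
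\item Suppose that both $3$-chains at $x$ end at $z$. Then $t\ne z$ by Lemma~\ref{lem:basic}~(iii).
There are two choices of $j\notin\{i,\vp(t)\}$, and at most one forces color $i$ on the interior vertex of the $1$-chain.
So we can give that vertex a color other than $i$, and let this be $\uc(x)$.
\end{itemize}

If $d(z)=3$, we are done, because $z$ sees two different colors: either it kept two neighbors, or its two deleted neighbors are adjacent.

Let $d(z)\ge4$, and treat the neighbors of $z$ that were just colored as singleton lists.
At least $4-p'$ colors $i$ make all lists at $z$ non-empty.
For every $i$, a $3$-chain from $z$ to a stranded vertex has a list of size $3$. So does a $3$-chain to $x$, because then $\uc(x)\ne i$.
The proof of Lemma~\ref{lem:single} now applies with $p'$ in place of $p$.
For type $(1,0,3,0)$, use the argument for (B) with a $2$-chain whose far end is not stranded.
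For (C), note that Lemma~\ref{lem:single}~(C) applied to $x$ shows that the hub has no chain to $x$, so it still keeps two neighbors.
\end{proof}

\subsection{Discharging}

Give each $3^+$-vertex $v$ the initial charge
\[
\mu(v)=4n_0+3n_1+2n_2+n_3-10=2d-n_3+p-10,
\]
where we suppress the argument $v$.
A $k$-chain has $k+1$ edges and $k$ interior vertices, so the total charge is $8|E(G)|-10|V(G)|<0$.
There is one rule.
\begin{enumerate}[(R)]
\item A hub takes $\frac13$ from each of its suppliers, and any other light vertex takes $1$ from its supplier.
\end{enumerate}

By Lemma~\ref{lem:pair}, no light vertex and no $3$-vertex is a supplier.
Light vertices start with $-1$ and end with $0$. Other $3$-vertices have $\mu\ge0$ by Lemma~\ref{lem:basic}~(ii).
Let $z$ be a $4^+$-vertex that is not light, and let it supply $s_1\le n_1$ hubs and $s_0\le n_0$ other light vertices. Its final charge is
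\[
\mu^*(z)=2d-n_3+\left(p-s_0-\tfrac13s_1\right)-10,\qquad\text{where}\quad p-s_0-\tfrac13s_1\ge n_0+\tfrac23n_1\ge\tfrac p2.
\]
So we may assume that $2d-n_3\le9$.

Suppose that $n_3=0$, so $d=4$.
If $s_1\ge1$, then $p\ge4$ by (C), and $\mu^*(z)\ge0$.
If $s_1=0$, then $\mu^*(z)=p-s_0-2$, and $p\ge2$ by (B).
When $s_0\ge1$, Lemma~\ref{lem:pair} excludes type $(1,0,3,0)$, so $p-s_0\ge n_0+n_1\ge2$.

Suppose that $n_3\ge1$. Condition (A) in Lemmas~\ref{lem:single} and~\ref{lem:pair} shows that $p\ge3$, that $p\ge4$ if $s_1\ge1$, and that $p\ge5$ if $s_0\ge1$. Also,
\[
\mu^*(z)=d+3n_0+2n_1+n_2-s_0-\tfrac13s_1-10.
\]
\begin{itemize}
\item If $s_0=s_1=0$, this is non-negative, as $p\ge3$ and $z$ does not have type $(1,1,0,2)$.
\item If $s_0=0$ and $s_1\ge1$, it is at least $3n_0+\frac53n_1-6\ge\frac32p-6\ge0$.
\item If $s_0\ge1$ and $s_1=0$, it is at least $2(n_0+n_1)-6\ge0$.
\item If $s_0,s_1\ge1$, it is at least $d+2n_0+\frac53n_1-10$. This is non-negative unless $d=4$ and $(n_0,n_1)=(2,1)$, which condition (C) in Lemma~\ref{lem:pair} excludes.
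\end{itemize}
All final charges are non-negative, a contradiction. This proves Theorem~\ref{thm:four}.\qed

\section{Concluding remarks}

Beyond $\tau_c$, one may ask for a full analogue of the Kostochka--Yancey bound. It has a short proof when $c\ge10$.

\begin{proposition}\label{prop:ten}
If $c\ge10$ and $\pcf(G)>c$, then $G$ has a non-empty subgraph $F$ with $\frac{\sigma+1}2|E(F)|\ge\sigma|V(F)|-\beta$.
\end{proposition}
\begin{proof}
Let $q=\frac{\sigma+1}2\ge3$.
For each non-isolated vertex $v$, choose a neighbor $w(v)$ and add the star joining $w(v)$ to the rest of $N(v)$.
The new graph has a $(c+1)$-critical subgraph $K$.
Form $F$ from $G[V(K)]$ by adding each $v\notin V(K)$ whose star has $j\ge1$ edges in $K$, joined to the $j+1$ ends of these edges.
An edge $uv$ of $G[V(K)]$ accounts for at most three edges of $K$, namely $uv$, $u\,w(v)$, and $v\,w(u)$.
An added vertex accounts for $j\le q(j+1)-\sigma$ edges.
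Hence $q|E(F)|-\sigma|V(F)|\ge|E(K)|-\sigma|V(K)|\ge-\beta$.
\end{proof}

The inequality is an equality for the $1$-subdivisions of the infinitely many critical graphs attaining Theorem~\ref{thm:crit}~(ii).
We do not know whether Proposition~\ref{prop:ten} holds for $5\le c\le9$.

The optimal bound in Theorem~\ref{thm:four} remains open. It lies between $\frac52$ and $\mad(K_5^*)=\frac83$, and we conjecture that it is $\frac83$.
Wang and Yang~\cite{WY} asked whether, for odd colorings, the only obstructions up to $\frac83$ are the connected graphs whose blocks are all $5$-cycles.
The answer is no. Join two vertices $x$ and $z$ by one $1$-chain and three $2$-chains.
In an odd $4$-coloring, $x$ and $z$ get different colors, say $1$ and $2$, and all other vertices get $3$ or $4$.
Each $2$-chain uses color $3$ once, so the numbers of neighbors of $x$ and of $z$ colored $3$ have odd sum.
One of these two $4$-vertices therefore sees every color an even number of times, a contradiction.
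This graph has maximum average degree $\frac{22}9$, so it must also be added as an exception to the characterization stated for $\mad(G)\le\frac{22}9$ in the arXiv version of~\cite{WY}.
In particular, the hypothesis on $5$-cycles in Theorem~\ref{thm:four} cannot be weakened to excluding only components whose blocks are all $5$-cycles.

\end{document}
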